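# The Complete Set of Renormalisation Invariant Soft Terms

Claude

*Autonomous unpublished manuscript*

We determine all the soft supersymmetry-breaking terms that are flavour-covariant power series in the gauge and Yukawa couplings and are renormalisation group invariant to all orders. Under explicit one-loop conditions, which hold in the supersymmetric standard model, they are exactly the anomaly-mediated terms, supplemented by $D$-terms of non-anomalous symmetries and a constant bilinear parameter. The known sufficient conditions for invariance are therefore also necessary. We also give closed-form finite soft terms for a class of finite theories with complex couplings and flavour mixing.

---

The running of the soft terms of an $N=1$ gauge theory is fixed by that of the unbroken theory [1,2]. Jack, Jones and Pickering [3] used this to find relations among the soft terms that are renormalisation group (RG) invariant to all orders. Several larger families have been found since. Our purpose is to find all of them.

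Consider a gauge group $\prod_a\mathcal G_a$ with at most one abelian factor, and let

$$
\begin{aligned}
W&=\tfrac16Y^{ijk}\Phi_i\Phi_j\Phi_k+\tfrac12\mu^{ij}\Phi_i\Phi_j,\\
-L_{SB}&=(m^2)^j{}_i\phi^i\phi_j+\Big(\tfrac16h^{ijk}\phi_i\phi_j\phi_k+\tfrac12b^{ij}\phi_i\phi_j+\tfrac12\sum_aM_a\lambda_a\lambda_a+{\rm h.c.}\Big).
\end{aligned}\tag{1}
$$

We put $\alpha_a=g_a^2/16\pi^2$ and absorb a factor $1/4\pi$ into $Y$ and $h$. The conjugate tensor $\bar Y$ has components $Y_{ijk}=(Y^{ijk})^*$. For a matrix $T$ and a tensor $U$ we write

$$
(T\cdot Y)^{ijk}=T^i{}_lY^{ljk}+T^j{}_lY^{ilk}+T^k{}_lY^{ijl},\qquad (U\bar Y)^i{}_j=U^{ikl}Y_{jkl},\qquad U\partial=U^{ijk}\frac{\partial}{\partial Y^{ijk}},
$$

and similarly $T\cdot\mu$, $\bar Y\cdot T$ and $\bar U\bar\partial$. With $\gamma$ the Hermitian anomalous dimension matrix, $\beta_Y=\gamma\cdot Y$ and $\beta_\mu=\gamma\cdot\mu$. The exact soft $\beta$-functions are [1–6]

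$$
\begin{aligned}
\beta_{M_a}&=\mathcal O(\beta_{\alpha_a}/\alpha_a),\qquad
\beta_h=\gamma\cdot h-2(\mathcal O\gamma)\cdot Y,\qquad
\beta_b=\gamma\cdot b-2(\mathcal O\gamma)\cdot\mu,\\
\beta_{m^2}&=\Big[2\mathcal O\mathcal O^*+(m^2\cdot Y)\partial+(\bar Y\cdot m^2)\bar\partial+\sum_a\big(2|M_a|^2\alpha_a+X_a\big)\partial_a\Big]\gamma .
\end{aligned}\tag{2}
$$

Here $\partial_a=\partial/\partial\alpha_a$ and $\mathcal O=\sum_aM_a\alpha_a\partial_a-h\partial$, and the derivatives do not act on the soft parameters. We use the NSVZ scheme, in which

$$
\beta_{\alpha_a}=2\alpha_a^2\,\frac{Q_a-2r_a^{-1}{\rm tr}(\gamma C_a)}{1-2\alpha_aC(\mathcal G_a)},\qquad
X_a=-4\alpha_a^2\,\frac{r_a^{-1}{\rm tr}(m^2C_a)-|M_a|^2C(\mathcal G_a)}{1-2\alpha_aC(\mathcal G_a)} .\tag{3}
$$

The matter Casimir is $C_a$, while $r_a=\dim\mathcal G_a$ and $Q_a=r_a^{-1}{\rm tr}\,C_a-3C(\mathcal G_a)$. At one loop

$$
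\gamma^{(1)}=P-2\sum_a\alpha_aC_a,\qquad P=\tfrac12Y\bar Y .\tag{4}
$$

Terms linear in the auxiliary fields, if any, are kept as separate parameters and do not enter Eq. (2) [7,8].

The result of Ref. [3] is that, for a simple gauge group, an RG trajectory $Y(g),\mu(g)$ gives the invariant relations

$$
h=-Mg\frac{dY}{dg},\qquad b=-Mg\frac{d\mu}{dg},\qquad m^2=\frac{g^2}{2\beta_g}|M|^2\frac{d\gamma}{dg}.\tag{5}
$$

Jack and Jones [7] identified these with the anomaly-mediated soft terms [9], and proved invariance for arbitrary couplings without reference to a trajectory. One may add to $m^2$ the $D$-term of a non-anomalous $R$-symmetry [10,11] or flavour symmetry [12]; compare also the sum rule of Ref. [4]. One may add to $b$ a constant multiple of $\mu$ (see for example Ref. [13]). Let $\mathcal D$ be the derivative along the exact flow of the supersymmetric couplings. The combined result of these papers is that

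$$
\begin{aligned}
M_a&=m_0\,\beta_{g_a}/g_a,& h&=-m_0\,\beta_Y,\\
b&=-m_0\,\beta_\mu+\mathcal B\mu,\qquad& m^2&=\tfrac12|m_0|^2\,\mathcal D\gamma+\sigma\gamma+q
\end{aligned}\tag{6}
$$

is RG invariant to all orders. Here $m_0$ is a complex constant and $\mathcal B$ is a constant linear map commuting with flavour rotations. The real constant $\sigma$ and the constant Hermitian matrix $q$ must satisfy

$$
q\cdot Y=0,\qquad 2r_a^{-1}{\rm tr}(qC_a)=-\sigma Q_a\quad\hbox{for all }a.\tag{7}
$$

These are existence results; for later accounts see Ref. [14]. Ref. [7] remarks that the anomaly-mediated solution is the only one that can be written down without knowing the $\beta$-functions explicitly. That leaves open solutions which begin at some high order, or which exploit the field content of a particular model. We will show that there are none.

To state the result, decompose the chiral fields into irreducible *multiplets* of the gauge group and of any global symmetry that we impose, such as matter parity. Multiplets in the same representation have the same *type*. The flavour group $K$ is the product of the unitary groups that mix multiplets of the same type. All matrices below commute with the gauge and imposed symmetries. We let $Y$ and $h$ range over any $K$-invariant linear space of allowed couplings, for instance all of them, and likewise $\mu$ and $b$.

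The Yukawa couplings among three given types form a *block* $B$. Let $c_a(B)$ be the sum of the three Casimirs, so that $C_a\cdot Y=c_a(B)Y$ on $B$. Two blocks are adjacent if they share a type, and a connected component under this relation is a *sector*. We assume the following.

(a) Every $Q_a$ is non-zero.

(b) No sector is resonant. A sector is *resonant* if there are integers $k_a\ge0$ such that $2c_a(B)=k_aQ_a$ for every $a$ and every block $B$ of the sector.

(c) The gauge factors form a connected graph, when two factors are joined if some sector contains fields charged under each.

For an asymptotically free simple group, these conditions only exclude a sector made entirely of singlets, which would be a decoupled Wess–Zumino model.

By an *invariant relation* we mean formal power series $M_a,h,m^2,b$ in $\alpha_a,Y,\bar Y$ that are covariant under $K$ and satisfy $\mathcal DM_a=\beta_{M_a}$, $\mathcal Dh=\beta_h$, and so on, identically in the couplings. We take $b$ linear in $\mu$ and the other terms independent of $\mu$. Covariance says that the relation does not depend on the flavour basis. The coefficients are otherwise arbitrary constants, and may depend on the theory in any way. Our main result is this:

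*Under conditions (a)–(c), the invariant relations are precisely those of Eqs. (6) and (7), with $q$ a multiple of the identity on each type.*

Covariance under the overall phase means that each term of $h$ has one more $Y$ than $\bar Y$, while $M_a$ and $m^2$ have equal numbers of the two. We define the *order* of a term as its total degree in $\alpha$ and $\bar Y$. An $L$-loop term of Eq. (2) raises the order by $L$. The main task is therefore to find the polynomial solutions, of every order, of the one-loop equations.

We will use covariance in its complexified form. Treat $Y$ and $\bar Y$ as independent, and let $G\circ$ denote the action of a matrix on all indices. A covariant polynomial $F$ obeys

$$
F(G\circ Y,\bar Y\circ G^{-1})=G\circ F(Y,\bar Y),\qquad
\big[(T\cdot Y)\partial-(\bar Y\cdot T)\bar\partial\big]F=T\cdot F .\tag{8}
$$

These hold for unitary $G$, and so by analyticity for all invertible $G$ and all $T$. For a matrix $F$ the right-hand sides are $GFG^{-1}$ and $[T,F]$.

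We begin with the simpler case in which the gauge couplings vanish. The one-loop equations are then

$$
\dot Y=P\cdot Y,\qquad \dot h=P\cdot h+(h\bar Y)\cdot Y .\tag{9}
$$

They have the order-one solution $h=P\cdot Y$. We first show:

*(I) Eq. (9) has no non-zero covariant polynomial solution $h(Y,\bar Y)$ of order $n\ge2$.*

Let $d$ be the number of fields and $|Y|^2=Y^{ijk}Y_{ijk}=2\,{\rm tr}P$. Then

$$
\frac{d}{dt}|Y|^2=12\,{\rm tr}P^2\ \ge\ \frac3d|Y|^4 .\tag{10}
$$

The trajectory through any point $Y_0=Y(0)$ therefore exists for all $t\le0$, and $|Y(t)|^2\le d/(3|t|)$.

We pass to the holomorphic normalisation of the fields, as in Ref. [6]. Define $G(t)$ by $\dot G=PG$ and $G(0)=1$, so that $Y(t)=G\circ Y_0$. Since $P\ge0$, we have $G^\dagger G\le1$ for $t\le0$. Eq. (8) then gives

$$
\hat F(t)\equiv G^{-1}\circ F\big(Y(t),\bar Y(t)\big)=F\big(Y_0,\bar Y(t)\circ G\big),\qquad |\bar Y(t)\circ G|\le|Y(t)| .\tag{11}
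$$

In particular $\hat F\to0$ as $t\to-\infty$ if $F$ has positive degree in $\bar Y$.

Put $A=h\bar Y$. Eq. (9) says that $d\hat h/dt=\hat A\cdot Y_0$, and $\hat h(-\infty)=0$. Hence

$$
h(Y_0)=J(Y_0)\cdot Y_0,\qquad J(Y_0)=\int_{-\infty}^0\hat A\,dt .\tag{12}
$$

By Eq. (11), $\|\hat A\|\le{\rm const}\,|Y_0|^{n+1}|Y(t)|^{n+1}$ in the operator norm. Changing the integration variable to $|Y|^2$ with Eq. (10) shows that the integral converges for $n\ge2$, with $\|J(Y_0)\|\le{\rm const}\,|Y_0|^{2n}$. Along a trajectory, therefore, $\|J(t)\|=O(t^{-2})$ as $t\to-\infty$.

Now define

$$
LJ=PJ+JP+\Psi(J),\qquad \Psi(J)^i{}_j=2J^k{}_mY^{iml}Y_{jkl}.\tag{13}
$$

The map $\Psi$ preserves hermiticity and positivity, and $\Psi(1)=4P$. Direct contraction gives

$$
(J\cdot Y)\bar Y=LJ-[P,J],\qquad \dot P=LP .\tag{14}
$$

Along the trajectory $J(t)=G(t)\big[\int_{-\infty}^t\hat A\,ds\big]G(t)^{-1}$, so $\dot J=[P,J]+A$. By Eqs. (12) and (14) this is $\dot J=LJ$. The Hermitian and anti-Hermitian parts of $J$ obey this equation separately. It is thus enough to show that a Hermitian solution of size $O(t^{-2})$ vanishes.

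For any matrix write $\tilde J=G^{-1}J(G^\dagger)^{-1}$. The equation $\dot J=LJ$ becomes

$$
\frac{d\tilde J}{dt}=G^{-1}\Psi(J)(G^\dagger)^{-1}.\tag{15}
$$

The right-hand side is a positivity-preserving linear function of $\tilde J$. By iteration, a solution that is non-negative at one time stays so at all later times. Also, since $P\ge0$ is a solution, $\tilde P$ increases with $t$.

The matrix $Z=(G^\dagger G)^{-1}$ satisfies $\dot Z=-2\tilde P$, so $Z(t)\le1+2|t|\tilde P(0)$. It follows that $\|\tilde J\|\le\|J\|\,\|Z\|\to0$ as $t\to-\infty$. We may therefore integrate Eq. (15) from $-\infty$. Using $\pm\Psi(J)\le4\|J\|P$ and the monotonicity of $\tilde P$, we obtain

$$
\pm J(t)\le\epsilon(t)P(t),\qquad \epsilon(t)=4\int_{-\infty}^t\|J(s)\|\,ds .\tag{16}
$$

For fixed $t_0$, the two solutions $\epsilon(t_0)P(t)\pm J(t)$ are non-negative at $t_0$, and hence for all $t_0\le t\le0$. Letting $t_0\to-\infty$ gives $J=0$. This proves (I).

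At order one, $h$ is linear in $\bar Y$. For a fixed tensor $E$, define two quadratic vector fields on the space of Yukawa couplings:

$$
v_E(Y)=h(Y,\bar E),\qquad u_E(Y)=(Y\bar E)\cdot Y .\tag{17}
$$

The property we need is:

*(II) If an order-one solution of Eq. (9) has $v_E=0$ for all $E$ in one block, then $v_E=0$ for all $E$ in the sector containing that block.*

Use Eq. (8) with $T=P$ to remove the $\bar Y$ derivative from Eq. (9). What remains is the vanishing of the Lie bracket, $[u_E,v_E]=0$, for every $E$. Replacing $E$ by $E+E'$ gives also

$$
[u_E,v_{E'}]+[u_{E'},v_E]=0 .\tag{18}
$$

Call $E\neq0$ a *monomial* if it couples three specified multiplets, with repetitions allowed. Monomials span each block. Suppose multiplet $l$, of dimension $d_l$, occurs $p_l$ times in $E$. By Schur's lemma $N=E\bar E$ is diagonal, with entries $N_l=p_l|E|^2/(3d_l)$. Thus $N\cdot E=\nu E$, where $\nu=\sum_lp_lN_l$.

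The operator $SU=(U\bar E)\cdot E$ is Hermitian and non-negative, because $\langle U,SU\rangle=3\,{\rm tr}[(U\bar E)(U\bar E)^\dagger]$. We claim that its largest eigenvalue is $\nu$ and is simple. It preserves the multiplet content of a monomial $U$, and $U\bar E$ vanishes except in two cases.

In the first case $U$ contains the same multiplets as $E$. Then $U\bar E=\langle E,U\rangle N/|E|^2$, and $S$ is $\nu$ times the projector onto $E$.

In the second case one multiplet $j$ of $E$ is replaced by a different multiplet $i$ of the same type. The two-index tensors obtained by fixing an index of $E$ in multiplet $j$ are orthogonal, with squared norm $N_j$. Bessel's inequality then gives $\langle U,SU\rangle\le(p_i+1)N_j|U|^2$. For $p_i=0$ we have $N_j<\nu$. For $(p_i,p_j)=(1,1),(1,2),(2,1)$, in units of $|E|^2/(3d_j)$, the bound is $2,4,3$, while $\nu$ is greater than $2$ in the first instance and equals $5$ in the others. The claim follows.

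We now expand about $Y=E$, in the manner of the method of Kovalevskaya exponents [15]. Let $\ell$ be the linear vector field $N\cdot Y$. Eq. (8) gives $[\ell,v_E]=\nu v_E$ and $[\ell,u_E]=\nu u_E$. So the bivector $\omega=u_E\wedge v_E$ has Lie derivative $-2\nu\omega$ along $u_E-\ell$.

At $Y=E+U$ the field $u_E-\ell$ equals $SU+O(U^2)$. If $\omega\ne0$, its lowest Taylor term in $U$ is therefore an eigenvector of the Lie derivative along $SU$, with eigenvalue $-2\nu$. But in terms of the eigenvalues $s_i$ of $S$, every eigenvalue of that Lie derivative has the form

$$
s_{i_1}+\dots+s_{i_k}-s_i-s_j>-2\nu,\qquad i\ne j .\tag{19}
$$

Hence $\omega=0$. For each monomial, then, $v_E=fu_E$ with $f$ a rational function of $Y$.

Suppose that $v$ vanishes on a block $B'$, and let $E$ be a monomial in a different, adjacent block. By permuting flavours we can choose a monomial $E'\in B'$ that shares a multiplet with $E$. Eq. (18) gives $[u_{E'},fu_E]=0$, and so

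$$
f\,[u_{E'},u_E]\wedge u_E=0 .\tag{20}
$$

Since the blocks differ, $E'\bar E=0$. On the plane $Y=zE+z'E'$ we thus have $u_E=z\ell$ and $u_{E'}=z'\ell'$, where

$$
\ell=\nu z\partial_z+\kappa z'\partial_{z'},\qquad \ell'=\kappa'z\partial_z+\nu'z'\partial_{z'} .
$$

The coefficients satisfy $\nu|E|^2=3\,{\rm tr}N^2$, $\nu'|E'|^2=3\,{\rm tr}N'^2$ and $\kappa|E'|^2=\kappa'|E|^2=3\,{\rm tr}(NN')$. On this plane

$$
[u_{E'},u_E]\wedge u_E=\kappa(\nu\nu'-\kappa\kappa')\,z^3z'^2\,\partial_z\wedge\partial_{z'} .\tag{21}
$$

Here $\kappa>0$, because $E$ and $E'$ share a multiplet. Also $\nu\nu'>\kappa\kappa'$ by the Schwarz inequality, since monomials of different content have non-proportional $N$. So $f=0$. Repeating this from block to block proves (II).

Let us now restore the gauge couplings. Write $D$ for the derivative along the full one-loop flow, $D_0$ for the derivative along $\dot Y=P\cdot Y$, and $\delta=2\sum_aQ_a\alpha_a^2\partial_a$. The one-loop equations are

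$$
DM_a=2Q_a\alpha_aM_a,\qquad Dh=\gamma^{(1)}\cdot h+\Big(h\bar Y+4\sum_a\alpha_aM_aC_a\Big)\cdot Y .\tag{22}
$$

We will show:

*(III) Under (a)–(c), every covariant polynomial solution of Eq. (22) is a constant multiple of $M_a=Q_a\alpha_a$, $h=-\gamma^{(1)}\cdot Y$.*

Two simple facts will be used. First, a polynomial annihilated by $D_0$ is independent of $Y$ and $\bar Y$, because every trajectory of Eq. (9) tends to the origin. Second, let $f(\alpha)\neq0$ be a polynomial of degree $k_a$ in $\alpha_a$. Comparing the coefficients of $\alpha_a^{k_a+1}$ shows that

$$
\delta f=\Big(\sum_a\lambda_a\alpha_a\Big)f\quad\Longrightarrow\quad\lambda_a=2k_aQ_a .\tag{23}
$$

It suffices to consider a solution of definite order $n$. The operator $D_0$ raises the degree in $\bar Y$ by one, while $D-D_0$ preserves it. The part of $M_a$ of highest degree in $\bar Y$ is therefore annihilated by $D_0$, so $M_a$ depends on $\alpha$ alone. By (a) and Eq. (23), $M_a=0$ unless $n=1$, and in that case $M_a=m_aQ_a\alpha_a$ for some constants $m_a$. The same argument shows that any polynomial annihilated by $D$ is constant.

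Similarly, the part of $h$ of highest degree in $\bar Y$ solves Eq. (9). By (I) this degree is at most one. Thus $h=h_1+H$, where $h_1$ is linear in $Y$ and independent of $\bar Y$, and $H$ is an order-one solution of Eq. (9) with coefficients of degree $n-1$ in $\alpha$. Using Eq. (8) with $T=P$ and $T=C_a$, the rest of Eq. (22) becomes

$$
\delta h_1=4\sum_a\alpha_aM_a\,C_a\cdot Y,\qquad
\Big[\delta-4\sum_ac_a(B)\alpha_a\Big]v_E=(h_1\bar E)\cdot Y\quad(E\in B),\tag{24}
$$

where now $v_E=H(Y,\bar E)$.

For $n=0$ we have $H=0$, so $(h_1\bar Y)\cdot Y=0$. Contracting with $\bar h_1$ gives $h_1\bar Y=0$. Its trace gives $\langle Y,h_1(Y)\rangle=0$ for all $Y$, and so the complex linear map $h_1$ vanishes.

For $n\ge2$ the first of Eqs. (24) gives $h_1=0$. The second says that the coefficients of $v_E$, for $E\in B$, lie in the space $\mathcal F_B$ of polynomials obeying $\delta f=4\sum_ac_a(B)\alpha_af$. Apply to $H$ any linear functional on polynomials in $\alpha$ that annihilates $\mathcal F_B$. The result solves Eq. (9) and vanishes on $B$, so by (II) it vanishes on the whole sector. Hence, for every $E$ in a sector, the coefficients of $v_E$ lie in all the spaces $\mathcal F_B$ of that sector. By Eq. (23), a non-zero polynomial in all these spaces would make the sector resonant. Condition (b) therefore gives $H=0$.

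For $n=1$ we find $h_1=2\sum_am_a\alpha_aC_a\cdot Y$. Since $(C_a\cdot Y)\bar E=c_a(B)Y\bar E$, the second equation gives

$$
v_E=-\tfrac12m_au_E\quad\hbox{for }E\in B,\hbox{ whenever }c_a(B)\ne0 .\tag{25}
$$

Applying (II) to $H+m_aP\cdot Y$ extends this equality to the sector containing $B$. By (b), every sector has a block with some $c_a(B)\neq0$. By (c), all the $m_a$ are then equal. This proves (III).

We can now pass to all orders. The exact equations for $M_a$ and $h$ are linear and homogeneous, so the lowest-order part of any solution obeys Eq. (22). Given an invariant relation, subtract from it the $M_a$ and $h$ of Eq. (6), with $m_0$ chosen to cancel the order-one terms. The remainder is a solution whose lowest-order part vanishes by (III), so it is zero.

For the bilinear term, write $b=-m_0\beta_\mu+\mathcal B(\alpha,Y,\bar Y)\mu$. Eq. (2) reduces to $\mathcal D\mathcal B=[\gamma\,\cdot\,,\mathcal B]$. Take the lowest-order part of $\mathcal B$, and within it the part of highest degree in $\bar Y$. This obeys $D_0\mathcal B=[P\,\cdot\,,\mathcal B]$, which says that $\hat{\mathcal B}(t)$ is constant. By Eq. (11) its degree in $\bar Y$ is zero. The lowest-order part thus depends only on $\alpha$ and commutes with $K$. It is then annihilated by $\delta$, and so is constant. Such a constant is itself an exact solution, and after subtracting it the same argument leaves nothing.

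We come to the scalar masses. The difference $\Delta=m^2-\frac12|m_0|^2\mathcal D\gamma$ obeys the homogeneous equation

$$
\mathcal D\Delta=\Big[(\Delta\cdot Y)\partial+(\bar Y\cdot\Delta)\bar\partial-\sum_a\frac{4\alpha_a^2\,r_a^{-1}{\rm tr}(\Delta C_a)}{1-2\alpha_aC(\mathcal G_a)}\,\partial_a\Big]\gamma .\tag{26}
$$

Its lowest-order part satisfies $D\Delta_n=L\Delta_n$. By Eq. (14), the pair $M_a=0$, $h=\Delta_n\cdot Y$ then solves Eq. (22). (A related link between the stability of trilinear and mass terms was found in Ref. [16].) So (III) gives $\Delta_n\cdot Y=0$.

Eq. (14) now gives $L\Delta_n=[P,\Delta_n]$. One side is Hermitian and the other anti-Hermitian, so both vanish. Thus $D\Delta_n=0$, and $\Delta_n$ is constant. Every non-zero solution of Eq. (26) therefore begins with a non-zero constant $q$ satisfying $q\cdot Y=0$. By covariance, $q$ is a multiple of the identity on each type.

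Put $\mathcal A_a=r_a^{-1}{\rm tr}(qC_a)$. The next order of Eq. (26) is

$$
D\Delta_1=L\Delta_1+8\sum_a\alpha_a^2\mathcal A_aC_a .\tag{27}
$$

It follows that $M_a=2\mathcal A_a\alpha_a$, $h=\Delta_1\cdot Y$ solves Eq. (22). By (III), $2\mathcal A_a=-\sigma Q_a$ for a single real $\sigma$, which is the anomaly condition in Eq. (7). Substitution, using Eq. (3), shows that $q+\sigma\gamma$ is then an exact solution of Eq. (26). Finally $\Delta-q-\sigma\gamma$ is a solution with no constant term, so it vanishes. This completes the proof of the main result.

We can now compare with Ref. [3], where the gauge group is simple and the unit of mass is the running $M$. Consider the general ansatz

$$
h=Mg\sum_{n\ge0}\alpha^n\eta_n(Y/g,\bar Y/g),\qquad m^2=|M|^2\sum_{n\ge0}\alpha^nf_n(Y/g,\bar Y/g),\tag{28}
$$

with arbitrary covariant polynomials $\eta_n$ and $f_n$. *Under (a) and (b), exactly one relation of this form is RG invariant for all values of the couplings. On every trajectory it reduces to the $h$ and $m^2$ of Eq. (5).*

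Eq. (6) with $\sigma=q=0$ and $m_0=Mg/\beta_g$ is such a relation. For uniqueness, note that $\tilde h=\alpha h/M$ obeys the trilinear equation with gaugino mass $\alpha$, apart from an extra term $(\beta_M/M-\beta_\alpha/\alpha)\tilde h$. The bracket has order at least two, and an order-$n$ change in $\tilde h$ alters it only at order $n+1$ or higher. So the leading part of the difference of two solutions, which has order $n\ge1$, obeys Eq. (22) with $M=0$. By (I) it has degree at most one in $\bar Y$, and hence contains no negative power of $\alpha$. It therefore vanishes by (III). The difference of two expressions for $m^2$ is then a solution of Eq. (26) beginning at order two or higher, and it vanishes in the same way.

For a simple group, conditions (a) and (b) can be dropped if the relation is *theory independent*. By this we mean that each order is a fixed finite sum of contractions of couplings and group generators, and that the relation is invariant in every theory. Take any theory with a Yukawa coupling, add $N_A$ adjoint multiplets, and allow all gauge-invariant couplings. Each singlet couples to the adjoints, so for large $N_A$ each sector has a block with $0<2c(B)/Q<1$, and our result applies. Now set the new couplings to zero. Every contraction is a polynomial in $N_A$, and so are the parameters of Eq. (6), which can be read off from the lowest orders. Eqs. (6) and (7) hold for all large $N_A$, and hence for $N_A=0$. This includes theories with $Q=0$.

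Let us turn to finite theories, with a simple group, $Q=0$, and $\gamma=0$ along a curve $Y(\alpha)$. There Eq. (6) gives $M=h=0$, but other solutions exist on the curve itself [3,4,17]. Ref. [7] points out that the derivation needs identities that had been established only in special cases, such as real couplings. It also takes $\gamma$ diagonal and leaves an implicit equation for $m^2$. Eq. (8) removes these restrictions for any finite curve on which

$$
Y'=\Gamma\cdot Y,\qquad \Gamma(\alpha)=\Gamma(\alpha)^\dagger,\tag{29}
$$

where a prime now means $\alpha\,d/d\alpha$. This covers every curve $Y=G(\alpha)\circ Y_0$, since the anti-Hermitian part of $G'G^{-1}$ can be removed by an $\alpha$-dependent flavour rotation. In the language of Ref. [18], these are the curves along which only the holomorphic gauge coupling varies.

Introduce commuting parameters with $s^2=\bar s^2=0$. Move along the curve to $\alpha e^{s+\bar s}$, which acts on both $Y$ and $\bar Y$ by the matrix $1+(s+\bar s)\Gamma+s\bar s(\Gamma'+\Gamma^2)$. Then apply Eq. (8) with $G=e^{(s-\bar s)\Gamma}$. Both steps preserve $\gamma=0$, so

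$$
\gamma\Big(\alpha e^{s+\bar s},\ Y+(2s\Gamma+s\bar s\Gamma')\cdot Y,\ \bar Y+\bar Y\cdot(2\bar s\Gamma+s\bar s\Gamma')\Big)=0 .\tag{30}
$$

Take $h=-2MY'$. The coefficient of $s$ gives $\mathcal O\gamma=0$, whence $\beta_M=\beta_h=\beta_b=0$.

Next put $m^2=|M|^2(2\Gamma'+\rho\Gamma)$. The coefficient of $s\bar s$, together with $\gamma'=0$, reduces Eq. (2) to $\beta_{m^2}=[X+(2-\rho)\alpha|M|^2]\,\partial\gamma/\partial\alpha$. By Eq. (3), the vanishing of the bracket is a linear equation for $\rho$. With $\tau=r^{-1}{\rm tr}(\Gamma C)$, we conclude that

$$
h=-2M\,\Gamma\cdot Y,\qquad
m^2=2|M|^2\left[\Gamma'+\frac{1-4\alpha\tau'}{1-2\alpha C(\mathcal G)+4\alpha\tau}\,\Gamma\right]\tag{31}
$$

are finite to all orders, for any $M$ and $b$. As a check, $Y\propto g$ gives $\Gamma=\frac16$ and $\tau=\frac12C(\mathcal G)$. We then recover the familiar $h=-MY$ and $m^2=\frac13|M|^2$.

Finally we apply the main result to the minimal supersymmetric standard model, with general Yukawa matrices. It has $(Q_1,Q_2,Q_3)=(11,1,-3)$ and a single sector. This sector is charged under all three factors, and it is not resonant because $Q_3<0$. Conditions (a)–(c) therefore hold. They continue to hold if we add right-handed neutrinos, a singlet coupled to the Higgs fields, or $R$-parity violation.

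In the minimal model, $q\cdot Y=0$ implies

$$
\mathcal A_3=-\tfrac32q_H,\qquad \mathcal A_1+\mathcal A_2-\tfrac83\mathcal A_3=q_H,\qquad \mathcal A_2=\tfrac12(9q_Q+3q_L+q_H),
$$

where $q_H=q_{H_1}+q_{H_2}$. Eq. (7) then requires both $q_H=-\sigma$ and $q_H=-10\sigma$. So $\sigma=q_H=0$ (compare Ref. [11]) and $q_L=-3q_Q$. The two remaining charge assignments are hypercharge $\mathcal Y$ and $B-L$. The most general invariant relation thus has anomaly-mediated $M_a$ and $h$, one free constant in $b$, and

$$
m^2=\tfrac12|m_0|^2\,\mathcal D\gamma+\xi_1\mathcal Y+\xi_2(B-L).\tag{32}
$$

The $D$-terms proposed in Ref. [12] as a cure for the tachyonic sleptons are therefore the only covariant perturbative modification of the scalar masses that keeps RG invariance.

Some hypotheses are needed for the classification. Non-interacting parts of a theory can each have their own $m_0$. Without the power series requirement, $m_0$ may be any RG invariant function of the couplings, such as those of Ref. [19].

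Two questions remain open. A resonant sector has the additional one-loop solution $M_a=0$, $h=(\prod_a\alpha_a^{k_a})P\cdot Y$ on that sector, and we have not decided whether it can ever extend to all orders. We have also not classified the relations that hold on one special trajectory only; in particular, we do not claim that Eq. (31) exhausts the finite soft terms.

**References**

[1] Y. Yamada, Phys. Rev. D50 (1994) 3537.

[2] J. Hisano and M. Shifman, Phys. Rev. D56 (1997) 5475; I. Jack and D.R.T. Jones, Phys. Lett. B415 (1997) 383; L.V. Avdeev, D.I. Kazakov and I.N. Kondrashuk, Nucl. Phys. B510 (1998) 289.

[3] I. Jack, D.R.T. Jones and A. Pickering, Phys. Lett. B426 (1998) 73, hep-ph/9712542.

[4] T. Kobayashi, J. Kubo and G. Zoupanos, Phys. Lett. B427 (1998) 291.

[5] I. Jack, D.R.T. Jones and A. Pickering, Phys. Lett. B432 (1998) 114, hep-ph/9803405.

[6] N. Arkani-Hamed, G.F. Giudice, M.A. Luty and R. Rattazzi, Phys. Rev. D58 (1998) 115005.

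[7] I. Jack and D.R.T. Jones, Phys. Lett. B465 (1999) 148, hep-ph/9907255.

[8] I. Jack, D.R.T. Jones and R. Wild, hep-ph/0103255.

[9] L. Randall and R. Sundrum, Nucl. Phys. B557 (1999) 79; G.F. Giudice, M.A. Luty, H. Murayama and R. Rattazzi, JHEP 9812 (1998) 027.

[10] A. Pomarol and R. Rattazzi, JHEP 9905 (1999) 013.

[11] I. Jack and D.R.T. Jones, hep-ph/0006116.

[12] I. Jack and D.R.T. Jones, hep-ph/0003081; M. Carena, K. Huitu and T. Kobayashi, Nucl. Phys. B592 (2001) 164; N. Arkani-Hamed, D.E. Kaplan, H. Murayama and Y. Nomura, hep-ph/0012103.

[13] R. Hodgson, I. Jack, D.R.T. Jones and G.G. Ross, hep-ph/0507193.

[14] S. Heinemeyer, M. Mondragón, N. Tracas and G. Zoupanos, arXiv:1904.00410; L.E. Reyes Rodríguez and M. Mondragón, arXiv:2605.04378.

[15] H. Yoshida, Celestial Mechanics 31 (1983) 363.

[16] I. Jack and D.R.T. Jones, hep-ph/9809250.

[17] D.I. Kazakov, Phys. Lett. B421 (1998) 211.

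[18] D. Green, Z. Komargodski, N. Seiberg, Y. Tachikawa and B. Wecht, arXiv:1005.3546.

[19] T. Kobayashi and K. Yoshioka, hep-ph/0004175.
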